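# On separable measurements and the Holevo capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical messages can be sent with pure quantum signals at any rate below the Holevo capacity, provided that the receiver measures many signals together. We ask whether this measurement has to be entangled, and show that it does not. For an infinite family of channels, including one with four pairwise nonorthogonal qutrit signals, the Holevo capacity is attained by decoders whose elements are sums of tensor products of positive single-signal operators. At fixed error probability, these decoders lose only a factor of order $n$ in the number of messages of block length $n$. We also show that local operations and classical communication cannot replace them. Such operations attain the Holevo capacity of a pure-state channel if and only if the signals contain an orthonormal basis of their span, however many rounds are allowed.

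*Key words and phrases.* Holevo capacity, separable measurements, LOCC, adaptive receivers, nonlocality without entanglement, linear codes, matrix martingales.

## 1. Introduction

A basic problem of quantum information theory is to transmit a classical message using a fixed list of pure states $\psi_x$, $x\in\mathcal X$. The sender prepares $n$ systems in states from the list, and the receiver measures them and guesses the message. Hausladen, Jozsa, Schumacher, Westmoreland and Wootters [11] showed that the best rate of reliable transmission is the largest von Neumann entropy of a mixture of the signals. This quantity, and its extension to mixed signals [14, 19], is called the Holevo capacity. The codewords are product states, but the decoder of [11] is an entangled measurement on all $n$ systems.

Entangled measurements are hard to build, so it matters what can be done without them. If each system is measured once, the entropy bound is attained only by commuting signals [13], and it does not help to choose each measurement in the light of earlier outcomes [9]. Shor [21] discovered that the rate can increase if the receiver measures a system partially and returns to it later. Such a receiver performs an arbitrary protocol of *local operations and classical communication* (LOCC) among the $n$ systems. Shor proved that it gains nothing when there are two pure signals, and so falls short of the Holevo capacity if they are nonorthogonal. He pointed out that his proof does not apply to three signals. Dolinar, Birnbaum, Erkmen and Moision [8] conjectured that adaptive receivers cannot significantly close the gap for optical signals, and Rosati, Mari and Giovannetti [18] ruled out a gain for a class of interferometric receivers.

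A wider notion of an unentangled receiver is a *separable* measurement, whose elements are sums of positive product operators. Bennett et al. [2] showed that some separable measurements cannot be approximated by LOCC; see [7, 16] for later developments. The result closest to ours is due to Wootters [22]. He found a separable measurement on two qubits that extracts as much information as the joint measurement proposed by Peres and Wootters [17] for a three-word code.

To our knowledge, two questions have remained open. Can a separable decoder attain the Holevo capacity when the signals contain no orthonormal basis? Can an LOCC decoder do so? This paper answers both for pure-state channels. The answer to the first is yes, and the answer to the second is no.

### 1.1. Our contributions

We first fix notation. A *channel* is a finite family of unit vectors $|\psi_x\rangle$, $x\in\mathcal X$, spanning $\mathbb C^d$, where $d\ge2$. We write $\psi_x=|\psi_x\rangle\langle\psi_x|$. Logarithms are natural, and $\|\cdot\|$ denotes the operator norm of a matrix or the Euclidean norm of a vector. With $H$ denoting von Neumann entropy, the Holevo capacity is

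$$\chi:=\max_p H\Big(\sum_x p(x)\psi_x\Big)\le\log d .$$

Equality holds exactly when some mixture of the signals is $I/d$.

A code of length $n$ assigns a product state $\Psi_m=\psi_{x_1(m)}\otimes\cdots\otimes\psi_{x_n(m)}$ to each of $N$ messages. A decoder is a family of positive semidefinite operators $\Lambda_m$ summing to $I$, and its error probability is $1-N^{-1}\sum_m\operatorname{tr}\Lambda_m\Psi_m$. An operator is *separable* if it is a finite sum of terms $E_1\otimes\cdots\otimes E_n$ with all $E_i\ge0$. A measurement is separable if all its elements are. We call LOCC decoders *local*, and define them in Section 4.1.

Let $C_{\rm sep}$ and $C_{\rm loc}$ be the suprema of the rates $n^{-1}\log N$ achievable with vanishing error by separable and by local decoders. The second is the adaptive capacity $C_{1,A}$ of [21]. We have

$$C_{\rm loc}\le C_{\rm sep}\le\chi .$$

Our main results are Theorems 1–3. Theorem 1 shows that $C_{\rm sep}=\chi=\log d$ for a family of channels whose signals are the sign patterns of a binary linear code. The difficulty in building a separable decoder lies in the operator that remains after the codeword projectors are subtracted from the identity. For our codes, this operator is a diagonal matrix plus a graph Laplacian, and the Laplacian splits into separable pieces.

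Theorem 2 is a converse for separable decoders. It shows that $C_{\rm sep}<\chi$ whenever $\chi<\log d$.

Theorem 3 characterizes the channels for which local decoding is optimal: $C_{\rm loc}=\chi$ if and only if the signals contain an orthonormal basis. Together with Theorem 1, it gives a channel with $C_{\rm loc}<C_{\rm sep}=\chi$ in every odd dimension $d\ge3$.

## 2. Separable decoders for binary linear codes

The signals in our construction are the states used for quantum fingerprinting [6].

**Definition 1.** Let $\mathcal A\subseteq\mathbb F_2^r$ have $d\ge2$ elements, and let $\{|a\rangle:a\in\mathcal A\}$ be an orthonormal basis of $\mathbb C^d$. The *fingerprint channel* of $\mathcal A$ has signals

$$|\psi_x\rangle=\frac1{\sqrt d}\sum_{a\in\mathcal A}(-1)^{a\cdot x}|a\rangle,\qquad x\in\mathbb F_2^r .$$

The uniform mixture of these signals is $I/d$, so $\chi=\log d$. For $u\in\mathbb F_2^r$, define

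$$J_u:=\sum_{a\in\mathcal A\cap(\mathcal A+u)}|a+u\rangle\langle a| .$$

The map $a\mapsto a+u$ is an involution of $\mathcal A\cap(\mathcal A+u)$. Hence $J_u$ is Hermitian with eigenvalues in $\{0,1,-1\}$, and $J_u^2$ is the coordinate projector onto this set. For $v=(v_1,\dots,v_n)\in\mathbb F_2^{rn}$, put $J_v:=J_{v_1}\otimes\cdots\otimes J_{v_n}$.

Fix a subspace $K\subseteq\mathbb F_2^{rn}$, and use $K^\perp$ as the code. It has $N=2^{rn}/|K|$ words, with states

$$|\Psi_x\rangle=d^{-n/2}\sum_{a\in\mathcal A^n}(-1)^{a\cdot x}|a\rangle,\qquad x\in K^\perp .$$

Define the *load* of $z\in\mathbb F_2^{rn}$ by $\ell(z):=|(z+K)\cap\mathcal A^n|$. The mean load is $\bar\ell=d^n/N$, and we let $L$ denote the maximum load.

**Lemma 1.** *The operators $\Lambda_x:=(\bar\ell/L)\Psi_x$, $x\in K^\perp$, together with $\Lambda_\varnothing:=I-\sum_x\Lambda_x$, form a separable measurement.*

*Proof.* Each $\Lambda_x$ is a positive product operator. The sum of $(-1)^{v\cdot x}$ over $x\in K^\perp$ equals $N$ if $v\in K$, and vanishes otherwise. Therefore

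$$\sum_{x\in K^\perp}\Lambda_x=\frac1L\sum_{\substack{a,b\in\mathcal A^n\\ a+b\in K}}|b\rangle\langle a|=\frac1L\sum_{v\in K}J_v .$$

We also have $\sum_{v\in K}J_v^2=\sum_{a\in\mathcal A^n}\ell(a)|a\rangle\langle a|$. It follows that

$$L\,\Lambda_\varnothing=\sum_{a\in\mathcal A^n}\big(L-\ell(a)\big)|a\rangle\langle a|+\sum_{v\in K}\big(J_v^2-J_v\big). \tag{1}$$

The first sum is a nonnegative combination of product projectors. In the second, each $J_v$ is diagonal in the tensor product of eigenbases of $J_{v_1},\dots,J_{v_n}$, with eigenvalues in $\{0,1,-1\}$. So $J_v^2-J_v$ is diagonal in a product basis with eigenvalues in $\{0,2\}$, and is separable. ∎

This measurement identifies each codeword with probability $\bar\ell/L$. It remains to find a small subspace whose maximum load is close to its mean load. We do so in Section 5.1, and obtain our first main result.

**Theorem 1.** *Consider the fingerprint channel of a set $\mathcal A\subseteq\mathbb F_2^r$ of size $d$. For every $n\ge1$ and $\varepsilon\in(0,1)$, there is a linear code of length $n$ with*

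$$N\ge\frac{\varepsilon^2}{8rn}\,d^n \tag{2}$$

*messages, and a separable decoder that recovers each message with probability at least $1-\varepsilon$. In particular, $C_{\rm sep}=\chi=\log d$.*

**Remarks.** (a) Any decoder with error at most $\varepsilon$, entangled or not, satisfies $(1-\varepsilon)N\le\sum_m\operatorname{tr}\Lambda_m=d^n$. At fixed $\varepsilon$, separability thus costs at most $\log n+O(1)$ nats over the whole block. At a fixed rate below $\log d$, bound (2) allows exponentially small error.

(b) Since $J_u|\psi_x\rangle=(-1)^{u\cdot x}J_u^2|\psi_x\rangle$, a nonzero outcome of a measurement of $J_u$ reveals the parity $u\cdot x$, as in the hidden matching protocol [1]. The term $J_v^2-J_v$ in (1) corresponds to a violation of the parity check $v$, and it annihilates every codeword.

(c) The operator $J_v^2-J_v$ is the Laplacian of a tensor product of graphs. The separability of such Laplacians was observed in the bipartite setting by Braunstein, Ghosh and Severini [5].

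### 2.1. Examples

We give two families of fingerprint channels.

**2.1.1. Regular simplices.** Take $\mathcal A=\mathbb F_2^r\setminus\{0\}$ with $r\ge2$. There are $d+1=2^r$ signals, and any two have inner product $-1/d$. For $r=2$ they are

$$\tfrac1{\sqrt3}(1,1,1),\quad\tfrac1{\sqrt3}(1,-1,-1),\quad\tfrac1{\sqrt3}(-1,1,-1),\quad\tfrac1{\sqrt3}(-1,-1,1). \tag{3}$$

No two of these states commute. Nevertheless, a separable decoder recovers $\log3$ nats per signal, which is the rate of a noiseless qutrit.

**2.1.2. All sign vectors.** Take $\mathcal A$ to be the standard basis of $\mathbb F_2^d$. The signals are all vectors $(\pm1,\dots,\pm1)/\sqrt d$. They describe one photon spread over $d$ modes, with a binary phase on each mode. Theorem 1 applies for every $d$, whereas these signals contain an orthonormal basis exactly when a Hadamard matrix of order $d$ exists.

## 3. A converse via measured relative entropy

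Every channel in Section 2 has $\chi=\log d$. We now show that this is necessary for separable decoders to be optimal.

For a state $\rho$ and a positive definite state $\sigma$, let $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$. We use the same symbol for the Kullback–Leibler divergence of probability distributions. The *measured relative entropy* is

$$D_{\rm M}(\rho\|\sigma):=\sup_{\{F_t\}}\ \sum_t\operatorname{tr}(F_t\rho)\log\frac{\operatorname{tr}F_t\rho}{\operatorname{tr}F_t\sigma},$$

where the supremum is over all measurements on $\mathbb C^d$ with finitely many outcomes.

**Theorem 2.** *For every channel, the following hold.*

(a) *For each positive definite state $\sigma$, we have $C_{\rm sep}\le\max_xD_{\rm M}(\psi_x\|\sigma)$.*

(b) *If $\chi<\log d$, then $C_{\rm sep}<\chi$.*

**Remarks.** (i) Part (a) adapts to codes the argument that separable measurements do not improve the single-copy exponent in hypothesis testing; see Hayashi [12], Section 3.5.

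(ii) Linearly independent signals can average to $I/d$ only if they are orthogonal. Part (b) therefore applies to every finite constellation of at least two distinct coherent states.

The proof of part (b) uses the following known fact (see, e.g., [3]). We include a proof in Appendix A that covers singular $\rho$.

**Lemma 2.** *If $\sigma$ is positive definite, then $D_{\rm M}(\rho\|\sigma)\le D(\rho\|\sigma)$, and the inequality is strict unless $\rho$ and $\sigma$ commute.*

Theorems 1 and 2 give an exact criterion for channels with binary symmetry.

**Corollary 1.** *Suppose that the signals are the orbit of a unit vector under a unitary representation of $\mathbb F_2^r$. Then $C_{\rm sep}=\chi$ if and only if $\chi=\log d$.*

*Proof.* Decomposing the vector into joint eigenvectors gives $|\psi_x\rangle=\sum_{a\in\mathcal A}\sqrt{w_a}(-1)^{a\cdot x}|a\rangle$, with all $w_a>0$ and $|\mathcal A|=d$. Every mixture of the signals has diagonal $(w_a)$. If $\chi=\log d$, then $w$ is uniform and Theorem 1 applies. Otherwise Theorem 2(b) applies. ∎

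We do not know whether $\chi=\log d$ implies $C_{\rm sep}=\chi$ without this symmetry.

## 4. Comparison between local and separable decoders

The usual way to bound LOCC protocols is to relax them to separable measurements. By Theorem 1, this relaxation gives nothing for fingerprint channels. We need a property that distinguishes the two classes, and we use the fact that a local protocol can be slowed down and inspected while it runs. This idea goes back to Bennett et al. [2] and was developed in [7, 16].

### 4.1. Protocol trees

We refer to the $n$ received systems as *sites*.

**Definition 2.** A *protocol tree* is a finite rooted tree in which each node $v$ carries nonzero positive semidefinite operators $E_{1,v},\dots,E_{n,v}$ on $\mathbb C^d$, all equal to $I$ at the root. Each internal node $v$ has an *active site* $i$, and its children $w$ satisfy

$$\sum_wE_{i,w}=E_{i,v},\qquad E_{j,w}=E_{j,v}\quad(j\ne i).$$

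The outcomes are the leaves $t$, with measurement operators $E_{1,t}\otimes\cdots\otimes E_{n,t}$. A *local decoder* is such a measurement followed by a function from leaves to messages.

Every LOCC measurement with finitely many rounds and outcomes is a coarse-graining of a protocol tree. To see this, record all Kraus indices, and let $E_{i,v}=B^\dagger B$, where $B$ is the product of the Kraus operators applied at site $i$ on the way to $v$. The depth is unrestricted, and a site may be revisited any number of times. Allowing limits of local decoders does not change $C_{\rm loc}$, because the error probability is continuous in the decoder.

### 4.2. Local decoders and orthonormal bases

Let $M$ denote a uniformly distributed message, and let $T$ denote the outcome of the measurement.

**Theorem 3.** (a) *Suppose that the signals contain no orthonormal basis of $\mathbb C^d$. Then there is $\delta>0$, depending only on the channel, such that for every $n$, every code of length $n$ and every protocol tree,*

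$$I(M;T)\le n(\log d-\delta).$$

(b) *For every channel, $C_{\rm loc}=\chi$ if and only if the signals contain an orthonormal basis of $\mathbb C^d$.*

The constant $\delta$ comes from a compactness argument, and we do not estimate it.

In a fingerprint channel, the inner product of two signals is a sum of $d$ signs divided by $d$. It cannot vanish when $d$ is odd. We obtain the following separation.

**Corollary 2.** *Every fingerprint channel of odd dimension, and in particular the channel (3), satisfies $C_{\rm loc}<C_{\rm sep}=\chi$.*

To prove Theorem 3, we follow a typical site through a nearly optimal protocol. In the limit, its normalized measurement operator becomes a martingale that moves in small steps from $I/d$ to the transmitted signal, and that commutes with this signal throughout. The next result shows that such a process forces an orthonormal basis.

**Proposition 1.** *Let $X$ be a random element of $\mathcal X$, let $(\mathcal F_j)_{j\ge0}$ be a filtration, and put $W_j=\mathbb E[\psi_X\mid\mathcal F_j]$. Suppose that almost surely:*

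(i) *$W_0=I/d$ and $W_j\to\psi_X$;*

(ii) *$\|W_{j+1}-W_j\|\le\eta:=1/(2d^2)$ for all $j$;*

(iii) *$W_j$ commutes with $\psi_X$ for all $j$.*

*Then the signals contain an orthonormal basis of $\mathbb C^d$.*

## 5. Proofs

This section proves the three theorems and Proposition 1. Auxiliary lemmas are proved in Appendices A–C. Both converses use Fano's inequality in the following form: if $I(M;T)\le nC$ for all codes and all measurements in a class, then decoders that are functions of these measurements achieve no rate above $C$.

### 5.1. Proof of Theorem 1

The required subspace is supplied by the next lemma, proved in Appendix B.

**Lemma 3.** *Let $S\subseteq\mathbb F_2^b$ be nonempty, where $b\ge1$, and let $\varepsilon\in(0,1)$. There is a subspace $K$ such that the function $\ell(z)=|(z+K)\cap S|$ has mean $\bar\ell<8b/\varepsilon^2$ and maximum $L\le(1+\varepsilon)\bar\ell$.*

Apply Lemma 3 with $S=\mathcal A^n$ and $b=rn$. The code $K^\perp$ has $N=d^n/\bar\ell$ words, which gives (2). Use the measurement of Lemma 1, and assign the outcome $\varnothing$ to an arbitrary message. This decoder is separable, and it recovers each message with probability at least $\bar\ell/L\ge1-\varepsilon$. Taking $\varepsilon=1/n$ shows that every rate below $\log d$ is achievable. ∎

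### 5.2. Proof of Theorem 2

(a) Split the elements of a separable decoder into nonzero products $E_{1,t}\otimes\cdots\otimes E_{n,t}$, and let $T$ be the outcome of this finer measurement. Its laws under $\Psi_m$ and under $\sigma^{\otimes n}$ are

$$P_m(t)=\prod_i\operatorname{tr}(E_{i,t}\psi_{x_i(m)}),\qquad Q(t)=\prod_i\operatorname{tr}(E_{i,t}\sigma).$$

We have $I(M;T)\le\max_mD(P_m\|Q)$. Fix $m$, and write $x_i=x_i(m)$. Then

$$D(P_m\|Q)=\sum_{i=1}^n\sum_tP_m(t)\log\frac{\operatorname{tr}E_{i,t}\psi_{x_i}}{\operatorname{tr}E_{i,t}\sigma}. \tag{4}$$

For fixed $i$, define $F_t:=E_{i,t}\prod_{j\ne i}\operatorname{tr}(E_{j,t}\psi_{x_j})$. Taking the expectation of the identity $\sum_t\bigotimes_jE_{j,t}=I$ in the states $\psi_{x_j}$, $j\ne i$, gives $\sum_tF_t=I$. The inner sum in (4) is the divergence between the outcome laws of the measurement $\{F_t\}$ on $\psi_{x_i}$ and on $\sigma$. It is therefore at most $D_{\rm M}(\psi_{x_i}\|\sigma)$, and (a) follows from Fano's inequality.

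(b) Let $\sigma$ be a mixture of the signals with entropy $\chi$. The optimality condition for the Holevo capacity [20] states that $D(\psi_x\|\sigma)\le\chi$ for every $x$. In particular, the support of $\sigma$ contains every signal, so $\sigma$ is positive definite.

Let $\mathcal X_0:=\{x:D_{\rm M}(\psi_x\|\sigma)=\chi\}$. By Lemma 2, all other signals have $D_{\rm M}(\psi_x\|\sigma)<\chi$. If $\mathcal X_0$ is empty, part (a) completes the proof.

Otherwise, Lemma 2 shows that each $|\psi_x\rangle$ with $x\in\mathcal X_0$ is an eigenvector of $\sigma$ with eigenvalue $e^{-\chi}$. Let $\Pi$ project onto this eigenspace, and let $k$ be its rank. Since $\chi<\log d$, we have $k<d$. Since $\sigma$ is positive definite, it follows that $ke^{-\chi}<1$.

For $s\in(0,1)$, put $\sigma_s=(1-s)\sigma+s\Pi/k$. If $x\in\mathcal X_0$, then

$$D_{\rm M}(\psi_x\|\sigma_s)\le D(\psi_x\|\sigma_s)=-\log\big((1-s)e^{-\chi}+s/k\big)<\chi .$$

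If $x\notin\mathcal X_0$, then $\sigma_s\ge(1-s)\sigma$ gives

$$D_{\rm M}(\psi_x\|\sigma_s)\le D_{\rm M}(\psi_x\|\sigma)-\log(1-s),$$

which is less than $\chi$ for small $s$. As $\mathcal X$ is finite, part (a) applied to $\sigma_s$ proves (b). ∎

### 5.3. Proofs of Proposition 1 and Theorem 3

*Proof of Proposition 1.* Call a nonzero subspace $V$, with projector $\Pi$, *admissible* if there are an index $j$ and an event $G\in\mathcal F_j$ of positive probability on which, almost surely,

$$\psi_X\text{ commutes with }\Pi,\qquad \Pi W_j\Pi=\lambda\Pi\ \text{ for some }\lambda>2(\dim V-1)\eta .$$

Here $\lambda$ may be random. The whole space is admissible with $j=0$, because $1/d>2(d-1)\eta$. We show by induction on $k=\dim V$ that every admissible subspace has an orthonormal basis of signals.

If $k=1$, then $\mathbb E[\operatorname{tr}\Pi\psi_X;G]=\mathbb E[\lambda;G]>0$. Two commuting rank-one projectors are equal or orthogonal, so $\psi_X=\Pi$ with positive probability.

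Now let $k\ge2$. On $G$, every $W_l$ with $l\ge j$ commutes with $\Pi$, because $1_GW_l=\mathbb E[1_G\psi_X\mid\mathcal F_l]$. Consider the bounded martingale $\mu_l=\operatorname{tr}(\Pi W_l)/k$. Let $\nu$ be the first $l>j$ at which $\Pi W_l\Pi$ is not a multiple of $\Pi$. On $G\cap\{\nu=\infty\}$, the limit $\Pi\psi_X\Pi$ is a multiple of $\Pi$ and has rank at most one, so $\mu_\infty=0$. Optional stopping gives

$$\mathbb E[\mu_\nu;\,G\cap\{\nu<\infty\}]=\mathbb E[\mu_j;G]>2(k-1)\eta\,\mathbb P(G).$$

Hence, for some $l>j$, the event

$$G':=G\cap\{\nu=l,\ \mu_l>2(k-1)\eta\}\in\mathcal F_l$$

has positive probability.

On $G'$, the restriction of $W_{l-1}$ to $V$ is scalar. By (ii), the eigenvalues of $W_l|_V$ lie in an interval of length $2\eta$, which contains their mean $\mu_l$. They therefore all exceed $2(k-2)\eta\ge0$. By the definition of $\nu$, they are not all equal.

We next identify the eigenspaces. For fixed $x$, the part of $G'$ on which $\psi_x$ fails to commute with $W_l$ or with $\Pi$ belongs to $\mathcal F_l$, and it meets $\{X=x\}$ in a null set. Thus $\mathbb P(X=x\mid\mathcal F_l)$ vanishes there almost surely. Consequently, on $G'$, each signal with positive weight in

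$$W_l=\sum_x\mathbb P(X=x\mid\mathcal F_l)\,\psi_x$$

lies in $V^\perp$ or in one eigenspace of $W_l|_V$. Since the eigenvalues on $V$ are positive, each of these eigenspaces is spanned by signals.

Only finitely many subspaces are spanned by signals. So the eigenspace decomposition $V=V_1\oplus\cdots\oplus V_q$, with $q\ge2$, is constant on some event $G''\subseteq G'$ in $\mathcal F_l$ of positive probability. On $G''$, the projector $\psi_X$ commutes with the projector onto each $V_i$, and the eigenvalue of $W_l$ on $V_i$ exceeds $2(k-2)\eta\ge2(\dim V_i-1)\eta$. Each $V_i$ is therefore admissible, and the induction hypothesis completes the proof. ∎

For a protocol tree, write $\rho_{i,v}:=E_{i,v}/\operatorname{tr}E_{i,v}$. We need the following version of the interpolation argument of [2, 16], proved in Appendix C.

**Lemma 4.** *Let $\theta\in(0,1/2]$ and $\varepsilon>0$. The measurement of any protocol tree is a coarse-graining of the measurement of a protocol tree with the following property. For every input state, with probability at least $1-\varepsilon$, every edge $v\to w$ on the path to the observed leaf satisfies $\|\rho_{i,w}-\rho_{i,v}\|\le\theta$ for all $i$.*

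*Proof of Theorem 3.* Suppose that the bound in (a) fails for every $\delta>0$. Then for each $\varepsilon>0$ there are a length $n$, a code and a tree with $I(M;T)\ge n(\log d-\varepsilon)$. Refining a measurement cannot decrease mutual information, so we may assume that the tree has the property in Lemma 4, with $\theta=1/(4d^2)$. Let $P$ be the joint law of $(M,T)$, and let $P_T$ be the law of $T$. Expectations refer to $P$ unless indicated. We will construct a process satisfying the hypotheses of Proposition 1.

*Step 1: choice of a site.* Put $X_i=x_i(M)$ and $F_i=\operatorname{tr}(\rho_{i,T}\psi_{X_i})$. Let $P_0$ be the law of the leaf when the input is $(I/d)^{\otimes n}$. Then $P(T\mid M)=P_0(T)\prod_i(dF_i)$, so

$$I(M;T)=\sum_i\mathbb E\log(dF_i)-D(P_T\|P_0).$$

Regard each law on the leaves as a random walk from the root. Under $P_0$, the walk moves from a node $v$ with active site $i$ to its child $w$ with probability $\operatorname{tr}E_{i,w}/\operatorname{tr}E_{i,v}$. Let $Q_i$ be the walk that uses the transitions of $P_0$ at nodes with active site $i$ and at nodes that $P_T$ never visits. At all other nodes it uses the transitions of $P_T$.

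The chain rule writes $D(P_T\|P_0)$ as a sum over internal nodes, and the nodes with active site $i$ contribute exactly $D(P_T\|Q_i)$. Hence

$$\sum_i\Big\{\mathbb E[-\log F_i]+D(P_T\|Q_i)\Big\}=n\log d-I(M;T)\le n\varepsilon .$$

All terms are nonnegative. Fix a site whose contribution is at most $\varepsilon$, and drop the index $i$. The inequality $1-F\le-\log F$ and Pinsker's inequality give

$$\mathbb E[1-F]\le\varepsilon,\qquad\sum_t|P_T(t)-Q(t)|\le\sqrt{2\varepsilon}. \tag{5}$$

*Step 2: two martingales.* Let $h$ be the depth of the tree. For $0\le k\le h$, let $\rho_k$ be the normalized operator at the chosen site after $k$ steps, where the walk stays at a leaf once it arrives. Then $\rho_0=I/d$, and Definition 2 shows that $(\rho_k)$ is a martingale under $Q$. Since $\operatorname{tr}(\rho_h-\psi_X)^2\le2(1-F)$, we also have

$$\mathbb E\|\rho_h-\psi_X\|\le\sqrt{2\varepsilon}. \tag{6}$$

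Now condition on $M=m$, and write $\psi=\psi_X$. At a node $v$ where the chosen site is active, the walk moves to $w$ with probability $\langle\psi|E_w|\psi\rangle/\langle\psi|E_v|\psi\rangle$. If this probability is zero, then $E_w|\psi\rangle=0$. It follows that, under $P(\cdot\mid M=m)$, the vector

$$\xi_k:=\frac{(I-\psi)\rho_k|\psi\rangle}{\langle\psi|\rho_k|\psi\rangle}$$

is a martingale, and $1/\langle\psi|\rho_k|\psi\rangle$ is a supermartingale starting at $d$. In particular, $\mathbb E[1/F]\le d$. Moreover, $\rho_h^2\le\rho_h$ gives $\|\xi_h\|^2\le(1-F)/F$.

Let $\tau\le h$ be any stopping time of the walk. By optional stopping, convexity of the norm and the Cauchy–Schwarz inequality,

$$\mathbb E\|(I-\psi_X)\rho_\tau\psi_X\|\le\mathbb E\|\xi_\tau\|\le\mathbb E\|\xi_h\|\le\sqrt{\mathbb E[1-F]\,\mathbb E[1/F]}\le\sqrt{d\varepsilon}. \tag{7}$$

*Step 3: a change of time.* Put $\tau_0=0$. Let $\tau_{j+1}$ be the first $k>\tau_j$ with $\|\rho_k-\rho_{\tau_j}\|\ge\theta$, or $h$ if there is none. Define $W_j:=\rho_{\tau_j}$ for all $j\ge0$. By Lemma 4,

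$$P\big(\|W_{j+1}-W_j\|\le2\theta\text{ for all }j\big)\ge1-\varepsilon. \tag{8}$$

Under $Q$ we have $W_j=\mathbb E_Q[\rho_h\mid W_0,\dots,W_j]$. Two states differ by at most one in operator norm. Therefore (5) and (6) give, for every continuous real function $\varphi$ with $|\varphi|\le1$,

$$\big\|\mathbb E\big[(\psi_X-W_j)\,\varphi(W_0,\dots,W_j)\big]\big\|\le2\sqrt{2\varepsilon}. \tag{9}$$

If $\tau_j<h$, then each of the first $j$ increments of $W$ has norm at least $\theta$. Orthogonality of martingale increments gives

$$j\theta^2\,Q(\tau_j<h)\le\sum_{l<j}\mathbb E_Q\operatorname{tr}(W_{l+1}-W_l)^2\le\mathbb E_Q\operatorname{tr}W_j^2\le1 .$$

Combining this with (5) and (6), we obtain, for $j\ge1$,

$$\mathbb E\|W_j-\psi_X\|\le\frac1{j\theta^2}+2\sqrt{2\varepsilon}. \tag{10}$$

*Step 4: the limit.* The sequence $(X,W_0,W_1,\dots)$ takes values in a compact metrizable space that does not depend on $n$, the code or the tree. Its laws therefore converge weakly along some sequence $\varepsilon\to0$. Consider the limit law, with $\mathcal F_j$ generated by $W_0,\dots,W_j$.

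By (9), we have $W_j=\mathbb E[\psi_X\mid\mathcal F_j]$. This bounded martingale starts at $I/d$ and converges almost surely, and (10) identifies its limit as $\psi_X$. The event in (8) is closed, so all increments are at most $2\theta=\eta$ almost surely. By (7), $(I-\psi_X)W_j\psi_X=0$ almost surely. Since $W_j$ is Hermitian, it commutes with $\psi_X$. Proposition 1 now yields an orthonormal basis of signals, which proves (a).

For (b), if the signals contain an orthonormal basis, then sending and measuring in that basis achieves $\log d=\chi$. Suppose that they do not. If $\chi=\log d$, then (a) and Fano's inequality give $C_{\rm loc}<\chi$. If $\chi<\log d$, then $C_{\rm loc}\le C_{\rm sep}<\chi$ by Theorem 2(b). ∎

### A. Proof of Lemma 2

Put $\Delta=\rho-\sigma$ and $\rho_s=\sigma+s\Delta$. For $s\in[0,1)$, let $\lambda_j>0$ be the eigenvalues of $\rho_s$, and write $\Delta_{jk}$ for the entries of $\Delta$ in a corresponding eigenbasis. The function $f(s)=D(\rho_s\|\sigma)$ is continuous on $[0,1]$ and satisfies $f(0)=f'(0)=0$. The formula for the derivative of the matrix logarithm gives

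$$f''(s)=\sum_{j,k}|\Delta_{jk}|^2\,\frac{\log\lambda_j-\log\lambda_k}{\lambda_j-\lambda_k},$$

where the quotient is read as $1/\lambda_j$ if $\lambda_j=\lambda_k$. By Taylor's formula and monotone convergence, $D(\rho\|\sigma)=\int_0^1(1-s)f''(s)\,ds$.

The same representation holds for the outcome laws of any measurement, with $f''(s)$ replaced by the Fisher information of the outcome about $s$. By the Braunstein–Caves inequality [4], this Fisher information is at most

$$g(s):=\sum_{j,k}|\Delta_{jk}|^2\,\frac2{\lambda_j+\lambda_k}.$$

Thus $D_{\rm M}(\rho\|\sigma)\le\int_0^1(1-s)g(s)\,ds$.

The logarithmic mean of two distinct positive numbers is smaller than their arithmetic mean. Hence $g(s)\le f''(s)$, with equality only if $\Delta_{jk}=0$ whenever $\lambda_j\ne\lambda_k$. That condition says that $[\Delta,\rho_s]=[\rho,\sigma]$ vanishes. If $\rho$ and $\sigma$ do not commute, the inequality is therefore strict for every $s\in[0,1)$. Both integrals are finite, and the lemma follows. ∎

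### B. Proof of Lemma 3

We add generators one at a time while controlling an exponential potential. This method is due to Guruswami, Håstad, Sudan and Zuckerman [10]; see [15] for its use in linear hashing.

Let $t$ be the least integer such that $\mu:=2^{t-b}|S|\ge4b/\varepsilon^2$. Then $t\ge1$ and $\mu<8b/\varepsilon^2$. Put $\lambda=\varepsilon/2$ and $g_0=1_S$. Given $v_1,v_2,\ldots\in\mathbb F_2^b$, define

$$g_j(z)=g_{j-1}(z)+g_{j-1}(z+v_j),\qquad\Phi_j=2^{-b}\sum_ze^{\lambda g_j(z)}.$$

The average of $\Phi_j$ over a uniform choice of $v_j$ equals $\Phi_{j-1}^2$. We can therefore choose $v_1,\dots,v_t$ successively so that $\Phi_j\le\Phi_{j-1}^2$. This gives

$$\Phi_t\le\big(1+2^{-b}|S|(e^\lambda-1)\big)^{2^t}\le\exp\big(\mu(\lambda+\lambda^2)\big).$$

Since $e^{\lambda g_t(z)}\le2^b\Phi_t$ for every $z$, we obtain

$$\max_zg_t(z)\le\frac b\lambda+\mu(1+\lambda)\le(1+\varepsilon)\mu .$$

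Let $K$ be the span of $v_1,\dots,v_t$. Each element of $K$ has $2^t/|K|$ representations as a linear combination of these vectors, so $g_t=(2^t/|K|)\,\ell$. The mean of $g_t$ is $\mu$. Hence $L/\bar\ell\le1+\varepsilon$ and $\bar\ell\le\mu<8b/\varepsilon^2$. ∎

### C. Proof of Lemma 4

By grouping children and deleting trivial steps, we may assume that every internal node has two children. Consider such a node, at which the operator of the active site splits as $E_0+E_1$. For $c\in\{0,1\}$ and a binary string $s$, put

$$w_c(s)=\prod_l\tfrac12\big(1+(-1)^{c+s_l}\theta\big).$$

Replace the node by a complete binary tree of depth $k$, in which the node $s$ carries $w_0(s)E_0+w_1(s)E_1$ at the active site. At depth $k$, split this operator into its two summands. Below the summand $w_c(s)E_c$, attach a copy of the subtree of child $c$, with the operators at this site multiplied by $w_c(s)$.

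Make this replacement at every original internal node, working from the leaves to the root. The result is a protocol tree. A new leaf consists of an original leaf and one string for each of its ancestors. Its measurement operator is the original one multiplied by the corresponding weights $w_c(s)$. Summing over the strings recovers the original measurement. Moreover, for every input state, and conditionally on the original leaf, each string has law $w_c$, where $c$ is the branch taken at that ancestor.

Within one replacement, the normalized operator at the active site is

$$\alpha\,\frac{E_0}{\operatorname{tr}E_0}+(1-\alpha)\frac{E_1}{\operatorname{tr}E_1},\qquad\frac{\alpha}{1-\alpha}=\frac{w_0(s)\operatorname{tr}E_0}{w_1(s)\operatorname{tr}E_1}.$$

Its change in norm along an edge is at most the change in $\alpha$. Each of the first $k$ edges changes $\alpha$ by at most $2\theta\alpha(1-\alpha)/(1-\theta)\le\theta$. The last edge sends $\alpha$ to $1-c$. Under the law $w_c$, the law of large numbers shows that the value of $\alpha$ at depth $k$ tends to $1-c$ in probability as $k\to\infty$. So the probability that the last edge changes $\alpha$ by more than $\theta$ tends to zero. The original tree is finite, and a union bound completes the proof. ∎
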